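# A short proof of the classification of strongly isotropic simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ofek, building on a theorem of Tits, classified the simple groups all of whose torsors reduce to a proper parabolic subgroup. We give a short proof that does not assume Tits' theorem. One argument with the highest root handles all exceptional groups. One lemma on quadratic forms excludes the orthogonal types other than $D_5$ and determines which ten-dimensional forms occur. We also reprove Ofek's extension to semisimple groups.

## 1. Introduction

Let $G$ be a semisimple group over a field $k$. A $G$-torsor over an extension $K/k$ is *isotropic* if it admits a reduction of structure to a proper parabolic subgroup of $G_K$. The group $G$ is *strongly isotropic* if all its torsors over all extensions of $k$ are isotropic.

**Theorem A** (Ofek [O1, Theorem 1.1]). *Let $\operatorname{char}k\ne2$. An absolutely almost simple $k$-group is strongly isotropic if and only if it is isomorphic to one of the following:*

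1. *$\mathrm{SL}_n(D)/\mu_d$, where $D$ is a central division $k$-algebra, $n>1$, $d\mid n\deg D$, and some prime divisor of $n$ does not divide $d$;*
2. *$\mathrm{Sp}_{2n}$;*
3. *$\mathrm{Spin}(q)$, where $q$ is a nondegenerate ten-dimensional quadratic form with trivial discriminant and split Clifford algebra.*

**Theorem B** (Ofek [O1, Theorem 1.2]). *Let $\operatorname{char}k\ne2$ and let $G$ be a semisimple $k$-group. Suppose that $N$ is squarefree for every component of type $A_{N-1}$ of its root system. Then $G$ is strongly isotropic if and only if it has a strongly isotropic almost $k$-simple quotient.*

### The known proof

Tits [Ti] settled the split simply connected case, by constructions that depend on the type. Ofek uses that result to exclude all types other than $A_n$, $C_n$ and $D_5$. For these three types he uses index reduction over generalized Severi–Brauer varieties, Amitsur's theorem, the Brauer relations for Clifford algebras of involutions, and discriminant algebras with the isomorphism $A_3=D_3$. His proof of Theorem B uses the classification of Brauer-valued cohomological invariants. I know of no other proof of either theorem.

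### What is new

The statements are Ofek's. The contribution here is a proof that needs neither Tits' theorem nor any of the tools just listed. There are three simplifications.

* **Exceptional types (§3).** No torsor is constructed. Taking the leading term of a polynomial map shows that, for a strongly isotropic group, the largest coefficient in the linear relation among the coroots of the extended Dynkin diagram divides another coefficient. This fails for all five exceptional types. The argument works in every characteristic.
* **Orthogonal types (§4).** An anisotropic form of dimension at least $2$ can be enlarged by $4$ or $6$ dimensions, over an extension field, without changing its class modulo $I^3$. Since $10=2+4+4=4+6=6+4$, this replaces the analysis of type $D_5$, the longest case in [O1].
* **Semisimple groups (§6).** Unique factorization of polynomials replaces the theory of cohomological invariants.

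### Borrowed ideas

Lemma 1 is standard; compare [DR] and [O1, §3]. Taking leading terms of equivariant maps is the homogenization technique of [KLS], and is a form of the fixed-point method of [RY]. Centralizers of finite diagonalizable subgroups are used to study anisotropic torsors in [GP] and [O2]. The numerical condition in §3 also governs commuting triples of rank zero in compact groups [BFM, Proposition 5.1.5].

Lemma 3 is Springer's classical argument, and adding generic Pfister forms is a familiar device. In §4.2 we recall the classical proof of a theorem of Pfister. The examples and the index computation in §5 are essentially Ofek's, with shorter verifications. All of these arguments are written out below; only textbook results are quoted.

## 2. Rational maps from representations

Throughout, $G$ is semisimple, and parabolic subgroups are smooth. Write ${}^EX$ for the twist of a quasi-projective $G$-variety $X$ by a $G$-torsor $E$ over $K$. Its $K$-points are the equivariant morphisms $E\to X$.

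The torsor $E$ reduces to a parabolic subgroup $P$ exactly when ${}^E(G/P)$ has a $K$-point [Se, I.5.4]. This variety parametrizes the parabolic subgroups of ${}^EG$ of the same type as $P$. Two consequences follow.

**(2.1)** If some twist ${}^EG$ is anisotropic, that is, contains no $\mathbb G_m$, then $G$ is not strongly isotropic.

**(2.2)** Strong isotropy passes from $G$ to $G_K$. It also passes from $G/C$ to $G$ if the normal subgroup $C$ is central or smooth, because flag varieties of $G/C$ are then flag varieties of $G$.

Order monomials lexicographically. If a nonzero vector with entries in $K[t_1,\dots,t_s]$ satisfies a homogeneous equation over $K$, then so does its vector of coefficients at the leading monomial. Hence:

**(2.3)** A projective $K$-variety with a $K(t_1,\dots,t_s)$-point has a $K$-point.

Call a projective $G$-variety $X$ *weakly versal* if there is an equivariant rational map $V\dashrightarrow X$ from some linear representation $V$ of $G$. The map need not be dominant.

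**Lemma 1.**

(a) *$X$ is weakly versal if and only if every twist ${}^EX$, over every extension of $k$, has a rational point.*

(b) *$G$ is strongly isotropic if and only if $G/P$ is weakly versal for some proper parabolic $k$-subgroup $P$.*

*Proof.* (a) An equivariant map $V\dashrightarrow X$ twists to a rational map ${}^EV\dashrightarrow{}^EX$. Since ${}^EV$ is a vector space, (2.3) gives a rational point on ${}^EX$.

Conversely, embed $G$ in $\mathrm{GL}_n$ and let it act on $V=M_n$ by left multiplication. Let $E_0$ be the generic fibre of $\mathrm{GL}_n\to G\backslash\mathrm{GL}_n$. It is a torsor over a subfield $K_0$ of $k(V)$. A rational point of ${}^{E_0}X$ is an equivariant morphism $E_0\to X$, that is, an equivariant rational map $V\dashrightarrow X$.

(b) Sufficiency follows from (a). If $G$ is strongly isotropic, then $E_0$ reduces to a proper parabolic subgroup $P'$ of $G_{K_0}$. This is a $K_0$-point of the projective $k$-scheme of parabolic subgroups of $G$ [SGA3, XXVI, §3]. By (2.3), the connected component containing it has a $k$-point $P$, so that component is $G/P$. Thus $P$ and $P'$ have the same type, and ${}^{E_0}(G/P)$ has a rational point. As above, $G/P$ is weakly versal. ∎

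**Lemma 2.** *Let $k$ be algebraically closed, and let $\widetilde G\to G$ be the simply connected cover, with kernel $Z$. Let $V$ be a representation of $G$ and $W$ a representation of $\widetilde G$. Suppose that $f:V\dashrightarrow\mathbb P(W)$ is $\widetilde G$-equivariant. Then $f$ is induced by a nonzero equivariant polynomial map $F:V\to W$. In particular, if $Z$ acts on $W$ through a character, that character is trivial.*

*Proof.* Represent $f$ by a polynomial map $F$ whose coordinates have no common factor. Such an $F$ is unique up to a constant, so it spans a $\widetilde G$-stable line in $k[V]\otimes W$. A semisimple group has no nontrivial characters, so $F$ is equivariant. Since $Z$ acts trivially on $V$, it fixes every value of $F$. ∎

## 3. The exceptional types

We show that a group $G$ of exceptional type is not strongly isotropic. By (2.2), we may assume that $k$ is algebraically closed.

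Fix a maximal torus $T$ and simple roots $\alpha_1,\dots,\alpha_r$. Let $\theta=\sum a_j\alpha_j$ be the highest root, and write $\theta^\vee=\sum c_j\alpha_j^\vee$. Put $\alpha_0=-\theta$ and $c_0=1$. Then

$$\sum_{j=0}^r c_j\alpha_j^\vee=0. \tag{3.1}$$

In Bourbaki's numbering the coefficients are as follows.

| Type | $c_1,\dots,c_r$ |
|---|---|
| $G_2$ | $1,\mathbf 2$ |
| $F_4$ | $2,\mathbf 3,2,1$ |
| $E_6$ | $1,2,2,\mathbf 3,2,1$ |
| $E_7$ | $2,2,3,\mathbf 4,3,2,1$ |
| $E_8$ | $2,3,4,\mathbf 6,5,4,3,2$ |

In each case there is an index $i\ge1$ with $c_i>c_j$ for all $j\ne i$. This is the only property of the type that we use.

Suppose that $G$ is strongly isotropic. Lemma 1 gives an equivariant map $V\dashrightarrow X=G/P$ with $P\neq G$.

**Step 1: the Borel–de Siebenthal subgroup.** Choose an integer $e>0$ and a cocharacter $\lambda$ of $T$ with $\langle\alpha_j,\lambda\rangle=e\delta_{ij}$ for $1\le j\le r$. Put $m=ea_i$, and let the group scheme $\mu=\mu_m$ act on all $G$-varieties through $\lambda$.

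Let $H$ be the identity component of the centralizer of $\lambda(\mu)$. Since $\mu$ is diagonalizable, $H$ is smooth and reductive, with Lie algebra $\mathfrak h=\mathfrak g^\mu$. This holds even if $\operatorname{char}k$ divides $m$ [CGP, A.8.10 and A.8.12].

The group $H$ contains $T$. Its roots are the roots of $G$ whose $\alpha_i$-coefficient is $0$ or $\pm a_i$. A root with coefficient $-a_i$ is $\alpha_0$ plus a nonnegative integral combination of the $\alpha_j$ with $j\ne0,i$. Hence $H$ is semisimple of rank $r$, with simple roots $\{\alpha_j:0\le j\le r,\ j\ne i\}$.

**Step 2: a map to the fixed locus.** Embed $X$ equivariantly in some $\mathbb P(W)$. Lemma 2 gives a nonzero equivariant polynomial map $F:V\to W$ with values in the cone over $X$.

Let $V=\bigoplus_{a=0}^{m-1}V_a$ be the weight decomposition for $\mu$, and let $\rho(t)$ act on $V_a$ by $t^a$. This action of $\mathbb G_m$ commutes with $H$ and extends the action of $\mu$. Expand

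$$F(\rho(t)v)=t^bF_b(v)+(\text{terms of lower degree in }t),\qquad F_b\ne0.$$

The leading coefficient $F_b$ is $H$-equivariant, takes values in the cone over $X$, and satisfies $F_b(\rho(t)v)=t^bF_b(v)$. Since $\lambda(\mu)\subset H$, every point $z$ of $\mu$, over any $k$-algebra, satisfies

$$z\cdot F_b(v)=F_b(z\cdot v)=z^bF_b(v).$$

So $F_b$ defines an $H$-equivariant rational map $V\dashrightarrow X^\mu$.

**Step 3: the fixed locus is a union of flag varieties of $H$.** Let $x\in X^\mu(k)$. The differential $\mathfrak g\to T_xX$ of the orbit map is surjective and $\mu$-equivariant. Taking $\mu$-invariants is exact, so

$$\mathfrak h\longrightarrow (T_xX)^\mu=T_x(X^\mu)$$

is surjective. Therefore the orbit $Hx$ is open in $X^\mu$, and the stabilizer of $x$ in $H$ is smooth. As all orbits are open, they are also closed, hence projective.

Since $V$ is irreducible, it maps into a single orbit. We obtain an $H$-equivariant map $V\dashrightarrow H/Q$ with $Q$ parabolic in $H$. Moreover $Q\ne H$: a proper parabolic subgroup of $G$ has semisimple rank less than $r$, so it cannot contain $H$.

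**Step 4: the contradiction.** After conjugation, $Q$ lies in the standard maximal parabolic subgroup of $H$ attached to some $\alpha_j$ with $j\ne i$. Let $\omega$ be the corresponding fundamental weight of the simply connected cover $\widetilde H$, and let $W_\omega$ be the irreducible representation of highest weight $\omega$. The group $Q$ fixes the highest weight line, so we get an equivariant map

$$V\dashrightarrow H/Q\longrightarrow\mathbb P(W_\omega).$$

By Lemma 2, $\omega$ is trivial on $\ker(\widetilde H\to H)$. Thus $\omega$ is a character of $T$, and $\langle\omega,\alpha_i^\vee\rangle$ is an integer. Pairing $\omega$ with (3.1) gives

$$c_j+c_i\langle\omega,\alpha_i^\vee\rangle=0.$$

So $c_i$ divides $c_j$, contradicting $0<c_j<c_i$. ∎

## 4. Types $B$ and $D$

From now on $\operatorname{char}k\ne2$, and all forms are nondegenerate. We use the standard description of the classical groups and their torsors [KMRT, §§26 and 29]. The isometry group of an anisotropic quadratic or hermitian form is anisotropic, because a vector of nonzero weight for a cocharacter is isotropic.

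**Lemma 3.** *Let $h_1,\dots,h_n$ be anisotropic quadratic forms over $K$, or anisotropic hermitian forms over a finite-dimensional division $K$-algebra with $K$-linear involution. Let $M_1,\dots,M_n$ be distinct squarefree monomials in $t_1,\dots,t_s$. Then $M_1h_1\perp\dots\perp M_nh_n$ is anisotropic over $K(t_1,\dots,t_s)$.*

*Proof.* After clearing denominators, it suffices to consider polynomial vectors. If $v\ne0$ has leading monomial $M$, then $M_ih_i(v,v)$ has leading monomial $M_iM^2$. Such monomials differ for different $i$, so the nonzero summands cannot cancel. ∎

Let $I$ be the ideal of even-dimensional forms in the Witt ring. Write $\langle\!\langle x_1,\dots,x_n\rangle\!\rangle=\bigotimes_i\langle1,x_i\rangle$; this Pfister form lies in $I^n$.

**Lemma 4.** *Let $\varphi$ be an anisotropic quadratic form of dimension $m\ge0$ over $K$. Over $K(x,y,z,w)$, the class of $\varphi$ modulo $I^3$ contains an anisotropic form of dimension $m+8$, one of dimension $m+6$ if $m\ge1$, and one of dimension $m+4$ if $m\ge2$.*

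*Proof.* Each form $\varphi'$ in the table is anisotropic by Lemma 3, and each difference lies in $I^3$.

| $\varphi$ | $\varphi'$ | Witt class of $\varphi'-\varphi$ |
|---|---|---|
| arbitrary | $\varphi\perp w\langle\!\langle x,y,z\rangle\!\rangle$ | $w\langle\!\langle x,y,z\rangle\!\rangle$ |
| $\psi\perp\langle a\rangle$ | $\psi\perp-a\langle x,y,z,xy,xz,yz,xyz\rangle$ | $-a\langle\!\langle x,y,z\rangle\!\rangle$ |
| $\psi\perp\langle a,b\rangle$ | $\psi\perp-\langle a,b\rangle\otimes\langle x,y,xy\rangle$ | $-\langle a,b\rangle\otimes\langle\!\langle x,y\rangle\!\rangle$ |

The dimensions of these forms are $m+8$, $m+6$ and $m+4$. ∎

We need four classical facts.

* **(Q1)** The twists of $q$ by $\mathrm{SO}(q)$-torsors are the forms with the same dimension and determinant as $q$. The twists by $\mathrm{Spin}(q)$-torsors are those that also have the same Clifford invariant [Se, III.3.2]. The latter include all forms of the same dimension that are congruent to $q$ modulo $I^3$.
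* **(Q2)** A six-dimensional form of determinant $-1$ whose Clifford invariant is the class of a quaternion algebra is isotropic (Albert; see [Lam, III.4.8]).
* **(Q3)** An anisotropic form that becomes isotropic over $K(\sqrt\delta)$ has a subform $a\langle1,-\delta\rangle$ [Lam, VII.3.1].
* **(Q4)** An anisotropic form of dimension at least $2$ that becomes hyperbolic over its own function field is similar to a Pfister form (Knebusch, Wadsworth; see [EKM, §23]).

### 4.1. Types $B_n$ with $n\ge3$, and $D_n$ with $n\ge4$, $n\ne5$

These groups are not strongly isotropic. By (2.2), we may assume that $k$ is algebraically closed and that $G=\mathrm{Spin}(q)$, where $N=\dim q\ge7$ and $N\ne10$.

The anisotropic part of $q$ has dimension $0$ or $1$. One application of Lemma 4 gives dimension $8$ in the first case, and dimension $7$ or $9$, as we choose, in the second. Further applications add any even number that is at least $4$. So we can reach dimension $N$. By (Q1) and (2.1), $G$ is not strongly isotropic.

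### 4.2. Type $D_5$: sufficiency

We recall Pfister's theorem [Pf], with its proof: *a ten-dimensional form $q$ over $K$ with trivial discriminant and trivial Clifford invariant is isotropic.* Trivial discriminant means here that $\det q=-1$.

First suppose that $q=\varphi\perp\psi$ with $\dim\varphi=4$ and $\det\varphi=1$. Then $\det\psi=-1$, and $\psi$ has the same Clifford invariant as $\varphi$, which is a quaternion class. So $\psi$ is isotropic by (Q2).

In general, suppose that $q$ is anisotropic. Write $q=\varphi\perp\psi$ with $\dim\varphi=4$, and put $\delta=\det\varphi$. By the first case, $\psi$ becomes isotropic over $K(\sqrt\delta)$. So $\psi=a\langle1,-\delta\rangle\perp\varphi'$ by (Q3). Then $\varphi'$ is a four-dimensional subform of $q$ of determinant $1$. By the first case again, $q$ is isotropic, a contradiction.

Now let $q$ be as in Theorem A. By Pfister's theorem and (Q1), the quadric of $q$ and all its twists by $\mathrm{Spin}(q)$-torsors have rational points. Hence every torsor reduces to the stabilizer of an isotropic line, and $\mathrm{Spin}(q)$ is strongly isotropic.

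### 4.3. Type $D_5$: necessity

Let $G$ be strongly isotropic of type $D_5$.

*The group $G$ is simply connected.* Otherwise $G_{\bar k}$ is a central quotient of $\mathrm{SO}_{10}$, because the centre of $\mathrm{Spin}_{10}$ is $\mu_4$. The form $\langle t_1,\dots,t_9,t_1\cdots t_9\rangle$ over $\bar k(t_1,\dots,t_9)$ has square determinant and is anisotropic by Lemma 3. So $\mathrm{SO}_{10}$ over $\bar k$ is not strongly isotropic, contradicting (2.2). Thus $G=\mathrm{Spin}(A,\sigma)$ for a central simple algebra $A$ of degree $10$ with orthogonal involution $\sigma$.

*The algebra $A$ is split.* By Lemma 1, all $G$-torsors reduce to one proper parabolic $k$-subgroup $P$. Over $\bar k(x,y,z)$, one twist of $G$ is the spin group of $\langle1,-1\rangle\perp\langle\!\langle x,y,z\rangle\!\rangle$. This form has Witt index $1$, so the only proper parabolic subgroups of that twist are the stabilizers of isotropic lines. Hence $P$ is of this type.

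Over a separable closure $k_s$, the group $P$ therefore fixes a unique line in the vector representation, and so a unique minimal right ideal of $A_{k_s}$. This ideal is Galois stable and descends to $k$. Thus $A$ is split, and $G=\mathrm{Spin}(q)$ with $\dim q=10$.

*The form $q$ lies in $I^3$.* Let $K/k$ be any extension. Suppose the anisotropic part of $q_K$ has dimension $2$, $4$, $6$ or $10$. Since

$$10=2+4+4=4+6=6+4,$$

Lemma 4 gives an anisotropic ten-dimensional form congruent to $q$ modulo $I^3$ over some extension of $K$. This contradicts (Q1) and (2.1). So the anisotropic part of $q_K$ always has dimension $0$ or $8$.

Consequently, either $q$ is hyperbolic, or its anisotropic part has dimension $8$ and becomes hyperbolic over its own function field. By (Q4), $q\in I^3$ in both cases. So $q$ has trivial discriminant and split Clifford algebra.

## 5. Types $C$ and $A$

### 5.1. Type $C_n$ with $n\ge2$

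The group $\mathrm{Sp}_{2n}$ has only trivial torsors, so it is strongly isotropic.

Any other simply connected group $G$ of type $C_n$ is the isometry group of a hermitian form of some rank $s$ over a central division algebra $D\ne k$ with symplectic involution. Its torsors correspond to all hermitian forms of rank $s$. The form $\langle t_1,\dots,t_s\rangle$ is anisotropic by Lemma 3, so $G$ is not strongly isotropic.

Taking for $D$ the quaternion algebra $(x,y)$ over $k(x,y)$, we see that an anisotropic group of type $C_n$ exists over some extension of $k$. If $G$ is adjoint of type $C_n$, then $G=\operatorname{Aut}(G)$, so every adjoint group of this type is a twist of $G$ by a $G$-torsor. Hence $G$ is not strongly isotropic.

### 5.2. Outer type $A_{N-1}$ with $N\ge3$

These groups are not strongly isotropic. By (2.2), we may assume that $G=\mathrm{SU}(A,\sigma)$, where the centre of $A$ is a quadratic field extension $l/k$.

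Let $K$ be the function field of the Weil restriction to $k$ of the Severi–Brauer variety of $A$. This Weil restriction is geometrically integral, so $l\otimes_kK$ is a field, and it splits $A$. Thus $G_K=\mathrm{SU}(h)$ for a hermitian form $h$ of rank $N$ over $l\otimes_kK$. Let $\delta\in K^\times$ be its determinant.

The twists of $h$ by $\mathrm{SU}(h)$-torsors are the hermitian forms of rank $N$ with determinant $\delta$ modulo norms. One of them is

$$\langle t_1,\dots,t_{N-1},\ \delta\,t_1\cdots t_{N-1}\rangle.$$

Since $N\ge3$, the monomials are distinct, and this form is anisotropic by Lemma 3.

### 5.3. Inner type $A_{N-1}$

Here $G=\mathrm{SL}_n(D)/\mu_d$, with $N=n\deg D$ and $d\mid N$. The twists of $M_n(D)$ by torsors under the adjoint group are the central simple $K$-algebras $A$ of degree $N$.

The obstruction to lifting such a torsor to $\mathrm{SL}_n(D)$ is $[A]-[D_K]\in H^2_{\mathrm{fppf}}(K,\mu_N)\subset\operatorname{Br}K$. The $d$-th power map identifies the centre $\mu_N/\mu_d$ of $G$ with $\mu_{N/d}$. So $A$ comes from a $G$-torsor exactly when

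$$d\,([A]-[D_K])=0. \tag{5.1}$$

*Suppose that a prime $p$ divides $n$ but not $d$.* If (5.1) holds, then $\beta=[A]-[D_K]$ has order prime to $p$, hence index prime to $p$. The index of $A$ divides both $N$ and $\deg D\cdot\operatorname{ind}\beta$, so it divides $N/p$. Thus $A$ has a right ideal of reduced dimension $N/p$.

So the flag variety of such ideals in $M_n(D)$ has a rational point, as do all its twists by $G$-torsors. Hence $G$ is strongly isotropic.

*Suppose that every prime divisor of $n$ divides $d$.* We use the following construction. Let $\Delta$ be a central division algebra over a field $K$, and let $p$ be a prime. Let $\tau$ permute the variables $x_1,\dots,x_p$ cyclically. Over $K'=K(x_1,\dots,x_p)^\tau(u)$, let $B$ be the cyclic algebra of degree $p$ generated by $K(x_1,\dots,x_p,u)$ and an element $t$, with

$$t^p=u,\qquad tx_i=\tau(x_i)t.$$

Every element of $\Delta\otimes_KB$ has a $K'^\times$-multiple in the skew polynomial ring $\Delta[x_1,\dots,x_p][t;\tau]$. Comparing leading terms shows that this ring has no zero divisors. Hence $\Delta\otimes_KB$ is a central division algebra over $K'$.

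Start from $D$ and apply this construction once for each prime factor of $n$, counted with multiplicity. We obtain a division algebra $A$ of degree $N$ over an extension of $k$. It satisfies (5.1), because each new tensor factor has degree dividing $d$. The corresponding twist $\mathrm{SL}_1(A)/\mu_d$ is anisotropic, so $G$ is not strongly isotropic.

Since $B_1=C_1=A_1$, $B_2=C_2$ and $D_3=A_3$, §§3–5 cover every type. This proves Theorem A. ∎

## 6. Proof of Theorem B

Sufficiency is (2.2). Conversely, let $G=\widetilde G/Z$ be strongly isotropic, with $\widetilde G$ simply connected. By Lemma 1, some $X=G/P$ is weakly versal. Enlarging $P$, we may take it maximal among proper parabolic $k$-subgroups.

Then $\widetilde G$ acts on $X$ through a single almost $k$-simple factor. Write that factor as $R_{l/k}H$, with $l/k$ finite separable and $H$ absolutely almost simple. We have $X=R_{l/k}Y$, where $Y$ is the quotient of $H$ by a maximal proper parabolic $l$-subgroup. Let $Z_1$ be the image of $Z_l$ under the projection $\widetilde G_l\to H$.

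It suffices to show that $H/Z_1$ is strongly isotropic over $l$. Indeed, Weil restriction of the rational map given by Lemma 1 then shows that $R_{l/k}(H/Z_1)$ is strongly isotropic. The quotient of $G$ by the product of its other almost $k$-simple factors is a central cover of this group, so it is strongly isotropic by (2.2).

The projection $X_l\to Y$ gives a $G_l$-equivariant map $V\dashrightarrow Y$ from a representation. Twist this map by any $G$-torsor $E$ over an extension of $l$. The flag variety ${}^EY$ of ${}^EH$ is then weakly versal and has a rational point. Therefore

$$H\text{ and all its twists }{}^EH\text{ appear in the list of Theorem A.} \tag{6.1}$$

*Type $A$.* By (6.1), $H=\mathrm{SL}_n(D)$. Put $N=n\deg D$ and write $Z_1=\mu_d$. The variety $Y$ parametrizes right ideals of some reduced dimension $j$, where $0<j<N$ and $\deg D\mid j$. Over $\bar l$ it is a Grassmannian, embedded in $\mathbb P(\Lambda^j\bar l^{\,N})$. Lemma 2 gives $d\mid j$.

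Since $N$ is squarefree, some prime $p$ divides $N$ but not $j$. Then $p$ divides neither $\deg D$ nor $d$, and so it divides $n$. By Theorem A, $H/Z_1$ is strongly isotropic.

*Types $C_n$ and $D_5$.* By (6.1), $H$ is $\mathrm{Sp}_{2n}$ or a group $\mathrm{Spin}(q)$ from the list. Let $W$ be the standard representation in the first case, and a half-spin representation in the second. It is defined over $l$ and faithful, and the centre acts on it by scalars. In particular, $G_l$ acts on $\mathbb P(W)$.

The algebra ${}^E\!\operatorname{End}(W)$ is the underlying algebra of the symplectic group ${}^EH$ in the first case, and a component of the even Clifford algebra of ${}^EH$ in the second. By (6.1), it is split for every $E$. So every twist of $\mathbb P(W)$ has a rational point. By Lemmas 1 and 2, $Z_l$ acts trivially on $W$. Thus $Z_1=1$, and $H/Z_1=H$ is strongly isotropic. ∎
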